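\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defic}{\operatorname{def}}
\title{Complete immersions in graphs with\protect\\ chromatic number more than half their order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that a $k$-chromatic graph on at most $2k-1$ vertices has a weak immersion of $K_k$. Thus the Abu-Khzam--Langston conjecture holds whenever $\chi(G)>|V(G)|/2$. This extends Dahlke's theorem for independence number two, and it raises the bound $(1.64-o(1))k$ of Fox, Pach and Suk to $2k-1$, for every $k$.
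\end{abstract}

\section{Introduction}
Our graphs are finite and have neither loops nor parallel edges. A \emph{weak immersion} of $K_k$ in a graph $G$ is a set of $k$ \emph{branch vertices} together with one path between each two of them, such that no edge lies on two of the paths. If in addition no path has a branch vertex in its interior, the immersion is \emph{strong}. The notation $G\succeq K_k$ means that $G$ has a weak immersion of $K_k$.

The analogue of Hadwiger's conjecture for this relation reads as follows.
\begin{conjecture}[Abu-Khzam and Langston~{\cite{AKL}}]\label{conj:AKL}
Every graph $G$ satisfies $G\succeq K_{\chi(G)}$.
\end{conjecture}
Lescure and Meyniel~\cite{LM} had earlier asked for a strong immersion. We settle Conjecture~\ref{conj:AKL} for all graphs that need more than half as many colours as they have vertices.
\begin{theorem}\label{thm:main}
If $|V(G)|\leq2\chi(G)-1$, then $G\succeq K_{\chi(G)}$.
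\end{theorem}
Beyond this range, at most one branch vertex is lost for each additional vertex.
\begin{corollary}\label{cor:general}
Let $G$ have $n$ vertices and chromatic number $k$. Then $G\succeq K_t$ for every positive integer $t\leq\min\{k,\,3k-n-1\}$.
\end{corollary}

Conjecture~\ref{conj:AKL} is known for $\chi(G)\leq7$ by Lescure and Meyniel~\cite{LM} and DeVos, Kawarabayashi, Mohar and Okamura~\cite{DKMO}. For general graphs, Gauthier, Le and Wollan~\cite{GLW} showed that $\chi(G)\geq3.54t+4$ forces $G\succeq K_t$. The closest predecessor of Theorem~\ref{thm:main} is due to Fox, Pach and Suk~\cite{FPS}. They verified the conjecture for $k$-chromatic graphs on at most $1.4(k-1)$ vertices, and on at most $(1.64-o(1))k$ vertices as $k\to\infty$.

A second line of work, begun by Vergara~\cite{V}, concerns graphs with $\alpha(G)\leq2$. Dahlke~\cite{D} proved Conjecture~\ref{conj:AKL} for them, and Deng and Wu~\cite{DW} obtained a strong immersion. Such a graph has at most $2\chi(G)$ vertices, and in the case of equality the deletion of a vertex leaves $\chi(G)$ unchanged. So these graphs lie within the scope of Theorem~\ref{thm:main}, which places no restriction on the independence number. The corresponding statement for minors is false, since the counterexamples to Hadwiger's conjecture in~\cite{O} have independence number at most two.

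Theorem~\ref{thm:main} falls short of the full conjecture. It also yields only weak immersions, because our paths may pass through branch vertices, so it does not contain the strong statement of~\cite{DW}. The case $\alpha(G)\leq2$ is an input to the proof and is not proved again here.

We delete a maximum independent set, find an immersion in what remains, and attach one more branch vertex by Menger's theorem. This scheme is used by Bustamante~\cite{B}, whose new paths run through edges at the independent set. Gallai's join decomposition, and routing through the edges between its factors, are used in~\cite{FPS}. The new ingredient is the verification of the cut condition. We choose the new branch vertex to have as many neighbours as possible among the old ones. The minimum degree then provides enough non-branch vertices on \emph{each} side of a cut, and the join provides crossing edges for those on one of the sides.

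Section~\ref{sec:critical} collects two facts about critical graphs. The extension step occupies Section~\ref{sec:extension}, and the induction is carried out in Section~\ref{sec:main}.

\subsection*{Notation and preliminaries}
We put $[c]=\{1,\ldots,c\}$. The number of neighbours of a vertex $x$ in a set $S$ is $d_G(x,S)$, and the number of edges between disjoint sets $A$ and $B$ is $e_G(A,B)$. The \emph{join} $F_1\vee\cdots\vee F_c$ of disjoint nonempty graphs arises from their union by adding all edges between different $F_i$. A graph is \emph{$k$-critical} if it has chromatic number $k$ and the deletion of any vertex lowers the chromatic number. The \emph{deficiency} of a graph $F$ is
\[
\defic(F)=2\chi(F)-|V(F)|.
\]
Both $\chi$ and $\defic$ are additive over joins.

Besides the edge version of Menger's theorem, we use the following two results.

\begin{theorem}[Dahlke~{\cite{D}}; Deng and Wu~{\cite{DW}}]\label{thm:two}
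Every graph $G$ with $\alpha(G)\leq2$ satisfies $G\succeq K_{\chi(G)}$.
\end{theorem}

\begin{theorem}[Gallai~{\cite{G}}; see also~{\cite{S}}]\label{thm:gallai}
A $k$-critical graph whose complement is connected has at least $2k-1$ vertices.
\end{theorem}

\section{Critical graphs and joins}\label{sec:critical}
The first lemma is the Kempe chain argument of Abu-Khzam and Langston~\cite{AKL}. We include its short proof.

\begin{lemma}\label{lem:kempe}
If a $k$-critical graph $G$ has a vertex of degree at most $k-1$, then $G\succeq K_k$.
\end{lemma}
\begin{proof}
Let $v$ be such a vertex, and colour $G-v$ with the colours $1,\ldots,k-1$. This colouring does not extend to $v$. Hence $v$ has exactly one neighbour $v_i$ of each colour $i$.

For $i\ne j$, consider the component containing $v_i$ of the subgraph induced by the colours $i$ and $j$. If it missed $v_j$, then exchanging the two colours on it would make colour $i$ available for $v$. So some $v_i$--$v_j$ path uses only these two colours. Paths belonging to different pairs of colours have no common edge. With the edges $vv_i$, they form a weak immersion of $K_k$.
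\end{proof}

\begin{lemma}\label{lem:join}
Let $J$ be an $m$-critical graph with $c=\defic(J)\geq1$. Then
\[
J=F_1\vee\cdots\vee F_c,\qquad\text{where }\defic(F_i)=1\text{ for all }i\in[c].
\]
\end{lemma}
\begin{proof}
Write $J=J_1\vee\cdots\vee J_r$, where the sets $V(J_i)$ are the vertex sets of the components of the complement of $J$. Since $\chi$ is additive, each $J_i$ is $\chi(J_i)$-critical. Theorem~\ref{thm:gallai} gives $\defic(J_i)\leq1$. These deficiencies are integers with sum $c$, so at least $c$ of them equal $1$.

Take $c-1$ of the graphs $J_i$ of deficiency $1$ as $F_2,\ldots,F_c$, and let $F_1$ be the join of all the others. Then $F_1$ is nonempty, and $\defic(F_1)=c-(c-1)=1$.
\end{proof}

\section{An extension theorem}\label{sec:extension}
\begin{theorem}\label{thm:extend}
Let $G$ be a graph and let $X\subseteq V(G)$ satisfy
\[
G-X=F_1\vee\cdots\vee F_c,\qquad c\geq2.
\]
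Let $t_1,\ldots,t_c$ be positive integers with $F_i\succeq K_{t_i}$ for all $i\in[c]$, and put $m=t_1+\cdots+t_c$. Assume that
\begin{enumerate}[label=(\roman*),topsep=3pt,itemsep=2pt]
\item every vertex outside $X$ has a neighbour in $X$;
\item every vertex of $X$ has degree at least $m+1$ in $G$;
\item $|X|\leq c+1$ and $|V(G)|\leq2m+1$.
\end{enumerate}
Then $G\succeq K_{m+1}$.
\end{theorem}
The notation and hypotheses of this theorem remain in force until the end of the section.

\subsection{Spare edges and the new branch vertex}
For each $i\in[c]$, fix a weak immersion of $K_{t_i}$ in $F_i$, with branch set $W_i$. Put
\[
W=W_1\cup\cdots\cup W_c,\qquad Z=V(G)\setminus(X\cup W).
\]
These immersions and the edges between different sets $W_i$ form a weak immersion of $K_m$ in $G-X$ with branch set $W$. We call it the \emph{old immersion}.

Let $\Phi$ be the spanning subgraph of $G$ that consists of
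\begin{enumerate}[label=(\alph*),topsep=3pt,itemsep=2pt]
\item all edges with an end in $X$;
\item all edges that join two different graphs $F_i$ and have an end in $Z$.
\end{enumerate}
No edge of $\Phi$ belongs to the old immersion.

By (i), the set $X$ is nonempty. Choose $u\in X$ with $d_G(u,W)$ as large as possible. By (ii) and this choice,
\begin{equation}\label{eq:supply}
d_G(x,X\cup Z)\geq m+1-d_G(x,W)\geq m+1-d_G(u,W)\qquad(x\in X).
\end{equation}

\subsection{Counting edges across a cut}
Let $(A,B)$ be a partition of $V(G)$ with $u\in A$, and suppose in this subsection that $X\cap B\ne\varnothing$. Fix $u'\in X\cap B$. We call $A$ and $B$ the \emph{sides}. For $y\in X\cup Z$, let $f(y)$ be the number of neighbours of $y$ in $\Phi$ that lie on the side not containing $y$. For a side $S$, put
\[
S^\circ=S\setminus(W\cup\{u,u'\}),\qquad
\sigma(S)=\sum_{y\in S^\circ}\bigl(f(y)-1\bigr).
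\]

\begin{lemma}\label{lem:count}
Each side $S$ satisfies $e_\Phi(A,B)\geq|W\cap B|+1+\sigma(S)$.
\end{lemma}
\begin{proof}
Let $s$ be the one of $u,u'$ that lies in $S$. Consider three families of edges of $\Phi$ between $A$ and $B$:
\[
\begin{aligned}
E_1&:\quad\text{the edges from $u$ to $W\cap B$};\\
E_2&:\quad\text{the edges from $s$ to $(X\cup Z)\setminus S$};\\
E_3&:\quad\text{the edges from $S^\circ$ to $V(G)\setminus S$}.
\end{aligned}
\]
No edge of $E_1\cup E_2$ has an end in $S^\circ$. Every edge of $E_1$ has an end in $W$, while no edge of $E_2$ does. Hence the three families are pairwise disjoint.

All edges of $G$ at $u$ or $s$ belong to $\Phi$. The vertex $u$ is nonadjacent to exactly $m-d_G(u,W)$ vertices of $W$, so
\[
|E_1|\geq|W\cap B|-\bigl(m-d_G(u,W)\bigr).
\]
The neighbours of $s$ in $(X\cup Z)\cap S$ all lie in $S^\circ$. Therefore~\eqref{eq:supply} gives
\[
|E_2|\geq m+1-d_G(u,W)-|S^\circ|.
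\]
Finally, $|E_3|=\sum_{y\in S^\circ}f(y)$. The lemma follows by adding these three relations.
\end{proof}

\begin{lemma}\label{lem:side}
Some side $S$ satisfies $\sigma(S)\geq-1$.
\end{lemma}
\begin{proof}
All edges at a vertex of $X$ belong to $\Phi$. So by (ii), for either side $S$,
\begin{equation}\label{eq:small}
|S|\leq m+1\quad\Longrightarrow\quad f(x)\geq1\ \text{ for all }x\in X\cap S.
\end{equation}
By (iii), one side $S_0$ has at most $m$ vertices. If $f(z)\geq1$ for all $z\in Z\cap S_0$, then~\eqref{eq:small} gives $\sigma(S_0)\geq0$, and we are done.

Assume therefore that $f(z)=0$ for some $z\in Z\cap S_0$. Renumber the factors so that $z\in V(F_1)$. In $\Phi$, the vertex $z$ is adjacent to every vertex of $F_2,\ldots,F_c$, so all these vertices lie in $S_0$. The other side $S_1$ thus satisfies
\[
S_1\subseteq X\cup V(F_1).
\]
We show that $\sigma(S_1)\geq-1$.

\smallskip\noindent\textbf{Case 1.} $Z\cap S_1\ne\varnothing$.

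A vertex $y\in Z\cap S_1$ lies in $F_1$, and so is adjacent in $\Phi$ to every vertex of $F_2,\ldots,F_c$. Hence $f(y)\geq c-1$, and $y$ contributes at least $c-2\geq0$ to $\sigma(S_1)$. There is at least one such $y$. The other vertices of $S_1^\circ$ lie in $X\setminus\{u,u'\}$. By (iii) there are at most $c-1$ of them, and each contributes at least $-1$. Thus
\[
\sigma(S_1)\geq(c-2)-(c-1)=-1.
\]

\smallskip\noindent\textbf{Case 2.} $Z\cap S_1=\varnothing$.

Now $S_1\subseteq X\cup W_1$, and one of $u,u'$ lies outside $S_1$. Since $t_2,\ldots,t_c\geq1$, we have $m\geq t_1+c-1$. Consequently,
\[
|S_1|\leq(|X|-1)+t_1\leq c+t_1\leq m+1.
\]
As $S_1^\circ\subseteq X$, it follows from~\eqref{eq:small} that $\sigma(S_1)\geq0$.
\end{proof}

\subsection{Attaching the new branch vertex}
\begin{proposition}\label{prop:paths}
The graph $\Phi$ contains pairwise edge-disjoint paths $P_w$, $w\in W$, where $P_w$ joins $u$ to $w$.
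\end{proposition}
\begin{proof}
We first claim that every partition $(A,B)$ of $V(G)$ with $u\in A$ satisfies
\begin{equation}\label{eq:cut}
e_\Phi(A,B)\geq|W\cap B|.
\end{equation}
If $X\subseteq A$, then by (i) each vertex of $W\cap B$ sends an edge of $\Phi$ to $A$. If $X\cap B\ne\varnothing$, apply Lemma~\ref{lem:count} to the side given by Lemma~\ref{lem:side}. This proves~\eqref{eq:cut}.

Add to $\Phi$ a new vertex $r$, joined by a single edge to each vertex of $W$. An edge cut separating $u$ from $r$ has sides $A$ and $B\cup\{r\}$ for some partition $(A,B)$ as above, with $B$ possibly empty. By~\eqref{eq:cut}, its size is
\[
e_\Phi(A,B)+|W\cap A|\geq|W|=m.
\]
Menger's theorem gives $m$ pairwise edge-disjoint $u$--$r$ paths. Their last edges are the $m$ distinct edges at $r$. Removing these last edges leaves the paths $P_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
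The paths of Proposition~\ref{prop:paths} lie in $\Phi$, so they share no edge with the old immersion. Adding them to it produces a weak immersion of $K_{m+1}$ with branch set $W\cup\{u\}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n=|V(G)|$. Put $k=\chi(G)$, so that $n\leq2k-1$. If a proper induced subgraph of $G$ is $k$-chromatic, the induction hypothesis applies to it. We may therefore assume that $G$ is $k$-critical. By Theorem~\ref{thm:two} and Lemma~\ref{lem:kempe}, we may also assume that
\[
\alpha(G)\geq3,\qquad\delta(G)\geq k.
\]
In particular $G$ has an edge, and $m=k-1$ is positive.

Let $I$ be a maximum independent set of $G$. Then $\chi(G-I)\geq m$, so $G-I$ has an $m$-critical induced subgraph $J$. Put
\[
X=V(G)\setminus V(J),\qquad c=\defic(J).
\]
We have $I\subseteq X$ and $n\leq2m+1$. Hence
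\begin{equation}\label{eq:def}
c=2m-(n-|X|)\geq|X|-1\geq|I|-1\geq2.
\end{equation}
By Lemma~\ref{lem:join}, $J=F_1\vee\cdots\vee F_c$ with $\defic(F_i)=1$ for all $i$. Writing $t_i=\chi(F_i)$, we have
\[
|V(F_i)|=2t_i-1<n,\qquad t_1+\cdots+t_c=\chi(J)=m.
\]
The induction hypothesis gives $F_i\succeq K_{t_i}$ for every $i\in[c]$.

It remains to check the three conditions of Theorem~\ref{thm:extend}. Condition (i) holds because the maximal independent set $I$ is contained in $X$. Condition (ii) holds because $\delta(G)\geq k=m+1$. Condition (iii) follows from~\eqref{eq:def} and $n\leq2m+1$. Thus $G\succeq K_{m+1}=K_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Again we use induction on $n$. If $n\leq2k-1$ or $\alpha(G)\leq2$, then $G\succeq K_k$ by Theorem~\ref{thm:main} or Theorem~\ref{thm:two}. Otherwise $n\geq2k$, so $t\leq3k-n-1\leq k-1$, and $G$ has three pairwise nonadjacent vertices. Deleting them leaves a graph with $n'=n-3$ vertices and chromatic number $k'\geq k-1$. Then $t\leq k'$ and $t\leq3k-n-1\leq3k'-n'-1$, so the induction hypothesis applies.
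\end{proof}

\end{document}
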